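\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\qh}{q_{\mathrm H}}
\newcommand{\qs}{q_{\mathrm S}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\thesubsection}{(\alph{subsection})}
\allowdisplaybreaks

\begin{document}

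\title{Hexagonal and square ground states of a fluid-ferrofluid interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the states of least energy of the free surface of a deep, weakly magnetisable ferrofluid near the Rosensweig instability. The energy per unit area is minimised over all doubly periodic interfaces, with no restriction on the period lattice, symmetry, amplitude or slope. Outside two asymptotically narrow transition regions the minimiser is unique up to rigid motions. As the magnetic field increases it is first flat, then an exactly periodic hexagonal pattern and then an exactly periodic square pattern. This proves the selection scenario which Gailitis, and Kuznetsov and Spektor, derived in the 1970s from truncated expansions of the energy. The proof combines a sharp inequality for interfaces of arbitrary size with a sum-of-squares decomposition which is exact for hexagons and squares simultaneously.
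\end{abstract}

\section{Introduction}

A ferrofluid with constant relative permeability $\mu>1$ lies beneath a lighter, non-magnetisable fluid. The two fluids are at rest and fill the regions
\[
\Omega=\{(x,y,z):y<\eta(\bx)\},\qquad \Omega'=\{(x,y,z):y>\eta(\bx)\},
\]
where $\bx=(x,z)$. The flat interface loses its stability when the strength $h$ of a vertical magnetic field passes a critical value $h_{\mathrm c}$ (Cowley and Rosensweig \cite{CR}). Experiments show that it is replaced by a hexagonal array of peaks, which gives way to a square array in stronger fields (Gollwitzer, Rehberg and Richter \cite{GRR}). The corresponding planforms are
\[
e_6(\bx)=\cos x+\cos\tfrac12(x+\sqrt3z)+\cos\tfrac12(x-\sqrt3z),\qquad e_4(\bx)=\cos x+\cos z .
\]
In this article we prove that these patterns, in this order, are selected by the principle of least energy.

In dimensionless variables the problem depends upon the two parameters
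\[
\delta=\frac{\mu-1}{\mu+1},\qquad \varepsilon=\frac{h^2}{h_{\mathrm c}^2}-1,
\]
and the energy per unit area is
\begin{equation}\label{eq:E}
\E(\eta)=\Big\langle\tfrac12\eta^2+\sqrt{1+|\nabla\eta|^2}-1\Big\rangle-(1+\varepsilon)W(\eta).
\end{equation}
Here $\av{\cdot}$ is the mean value with respect to $\bx$ and $W$ is the nonlocal magnetic energy defined in Section \ref{sec:form}. We call $\eta$ \emph{admissible} if it is bounded, of locally bounded variation and periodic with respect to \emph{some} two-dimensional lattice. A \emph{ground state} is a minimiser of $\E$ among all admissible functions. Since the period cell is arbitrary, the competitors include rolls, rhombs, superlattices, periodic approximations of quasipatterns, polycrystals and arrays of large spikes. It is not clear \emph{a priori} that a ground state exists.

The selection problem was formulated by Gailitis \cite{Ga} and by Kuznetsov and Spektor \cite{KS}. They expanded the energy of superpositions of a few Fourier modes to fourth order and predicted the sequence flat--hexagons--squares for small $\delta$; Friedrichs and Engel \cite{FE} refined their calculations. Rigorous bifurcation theories on prescribed lattices were given by Beyer \cite{Be}, by Twombly and Thomas \cite{TT} and, for nonlinear magnetisation laws, by Groves and Horn \cite{GH}, whose paper is our starting point. Quasthoff \cite{Qu} compared the energies of solutions bifurcating on rhombic lattices, and Silber and Knobloch \cite{SK} studied stability within the square and hexagonal lattices. Parini and Stylianou \cite{PS} obtained solutions in a bounded container by variational methods, without determining their shape. None of these works compares a pattern with arbitrary interfaces. To do so is a crystallisation problem (see Blanc and Lewin \cite{BL}). Theorems of this kind are known for certain particle systems (for example Theil \cite{Th} and B\'etermin, De Luca and Petrache \cite{BDP}) and for stripes in nonlocal isoperimetric problems (Daneri and Runa \cite{DR}, Reggiani \cite{Re}), but we know of none for the ferrohydrostatic problem.

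To state our results, set
\[
\qh=\frac{24\sqrt3-25}{48},\qquad \qs=\frac{16\sqrt2-13}{32},
\]
let $b_\star=0.02236\ldots$ be the smaller root of $(2\qh-3b)^2=4\qs(\qh-b)$, and define
\[
t_1=-\frac1{24\qh}=-0.1207\ldots,\qquad t_2=\frac{2\qh-3b_\star}{24b_\star^2}=51.9\ldots .
\]

\begin{theorem}\label{thm:1}
For each $\vartheta>0$ there exists $\delta_0>0$ with the following property. Suppose that $0<\delta<\delta_0$, $|\varepsilon|<\delta_0$ and $|\varepsilon/\delta^2-t_j|\geq\vartheta$ for $j=1,2$. Then a ground state $\eta_\star$ exists and is unique up to translations and rotations of the $(x,z)$-plane. It is
\begin{enumerate}
\item[(i)] the flat interface $\eta_\star=0$ if $\varepsilon<t_1\delta^2$,
\item[(ii)] a hexagonal pattern if $t_1\delta^2<\varepsilon<t_2\delta^2$,
\item[(iii)] a square pattern if $\varepsilon>t_2\delta^2$.
\end{enumerate}
\end{theorem}

The meaning of (ii) and (iii) is made precise by our second result.

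\begin{theorem}\label{thm:2}
Let $N=6$ in case (ii) and $N=4$ in case (iii). The ground state is a smooth solution of the ferrohydrostatic equations. After a rigid motion it has all the translational, rotational and reflectional symmetries of $e_N(\omega\bx)$ for some $\omega=1+o(1)$, and $\eta_\star=A_Ne_N(\omega\bx)+o(A_N)$ uniformly as $(\delta,\varepsilon)\to0$, where
\begin{equation}\label{eq:amp}
A_6=\frac{\delta+\sqrt{\delta^2+\frac{64}{3}\qh\varepsilon}}{8\qh},\qquad A_4=\sqrt{\frac{\varepsilon}{2\qs}} .
\end{equation}
\end{theorem}

The amplitudes \eqref{eq:amp} and the thresholds $t_1,t_2$ are those given by the classical fourth-order expansion. What is new is that these patterns minimise the full energy exactly, so that no defect, modulation or large deformation can lower it. Our hypotheses are those of the classical theory: a linear magnetisation law, infinite depth, small susceptibility and an interface which is a graph. We make no assertion when $\varepsilon/\delta^2$ is asymptotically close to $t_1$ or $t_2$.

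In Section \ref{sec:apriori} we show that minimisers on a given lattice are small, uniformly in the lattice. The main ingredient is a sharp inequality for the magnetic energy, proved by real interpolation. In Section \ref{sec:red} we bound $\E$ from below by a functional which involves only wavenumbers near unity and has rapidly decaying interactions. Section \ref{sec:sel} contains the selection mechanism. It uses a polynomial minorant of the coupling function, in the spirit of the linear programming bounds of Cohn and Kumar \cite{CK}, together with a local order parameter which interpolates between hexagons and squares. The resulting inequality is stable under perturbations, and we deduce the theorems in Section \ref{sec:final}.

\section{Mathematical formulation}\label{sec:form}

\subsection{The physical problem}

Let $\sigma$ be the coefficient of surface tension, $g$ the acceleration due to gravity, $\rho_0$ the density difference and $\mu_0$ the vacuum permeability. We measure lengths in units of $(\sigma/g\rho_0)^{1/2}$. If $h$ is the field strength in the undisturbed ferrofluid, then $h_{\mathrm c}^2=2(\mu+1)(\sigma g\rho_0)^{1/2}/(\mu_0\mu(\mu-1)^2)$. Normalise the permeability to be $\mu_\eta=1+\delta$ in $\Omega$ and $\mu_\eta=1-\delta$ in $\Omega'$. The magnetic potential is a constant multiple of $y/\mu_\eta-2\delta(1-\delta^2)^{-1}\phi$, where $\phi$ is harmonic in $\Omega$ and $\Omega'$ and has finite Dirichlet integral over a period cell. The interfacial conditions are
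\begin{gather}
[\phi]=\eta,\qquad[\mu_\eta\phi_N]=0,\label{eq:trans}\\
\eta-\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}+\frac{2(1+\varepsilon)}{1-\delta^2}\Big([\mu_\eta|\grad\phi|^2]+2\mu_\eta\phi_N(1-[\phi_y])\Big)=0.\label{eq:EL}
\end{gather}
Here $[\cdot]$ is the upper minus the lower trace, $\nabla=(\partial_x,\partial_z)$, $\grad$ is the three-dimensional gradient and $\phi_N=\phi_y-\nabla\eta\cdot\nabla\phi$. The stress balance \eqref{eq:EL} is the Euler--Lagrange equation of \eqref{eq:E} with
\begin{equation}\label{eq:W1}
W(\eta)=\frac2{1-\delta^2}\min_{[\phi]=\eta}\Big\langle\int\mu_\eta|\grad\phi|^2\dd y\Big\rangle
\end{equation}
(cf.\ \cite{FE,PS}), the minimum being taken over functions with the periods of $\eta$. Put $\chi=1_{\{y<\eta\}}-1_{\{y<0\}}$ and $\mathbf j=(0,1,0)$. The substitution $\phi=\psi-y\chi$ gives the formula
\begin{equation}\label{eq:W2}
W(\eta)=\frac2{1-\delta^2}\min_\psi\Big\langle\int\mu_\eta|\grad\psi-\chi\mathbf j|^2\dd y\Big\rangle ,
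\end{equation}
in which $\psi$ has no jump, and which defines $W$ for every admissible $\eta$. The area term in \eqref{eq:E} is the perimeter of $\Omega$ per unit area.

We write $\|v\|^2=\av{|v|^2}$, $D=-\ii\nabla$ and $k=|\bk|$. The letters $c,C$ denote positive constants which never depend upon the lattice.

\subsection{Estimates for the magnetic energy}

Let $\psi$ be the minimiser in \eqref{eq:W2}, and let $W_0,\psi_0$ be the values of $W,\psi$ for $\delta=0$. For $r>0$ and $\be=(\cos\theta,\sin\theta)$, a prime denotes evaluation at $\bx'=\bx+r\be$, and $q=(\eta'-\eta)/r$.

\begin{lemma}\label{lem:W}
The following statements hold for sufficiently small $\delta$.
\begin{enumerate}
\item[(i)] If $\tilde\eta$ has the same periods as $\eta$ and $S$ is the region between their graphs, then
\[
|W(\tilde\eta)-W(\eta)|\le C\Big\langle\int1_S(1+|\grad\psi|^2)\dd y\Big\rangle .
\]
\item[(ii)] Let $d\geq2+\|\eta\|_\infty$. On each cube of side $2d$ centred on $\{y=0\}$ the $L^{36}$-norms of $\grad\psi$ and $\grad(\psi-\psi_0)$ are at most $Cd^{1/12}$ and $C\delta d^{1/12}$ respectively.
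\item[(iii)] With $f(q)=1-(1+q^2)^{-1/2}$,
\[
W_0(\eta)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\av{f(q)}\dd r\dd\theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use $\psi$ as a test function for $\tilde\eta$; this changes the integrand only in $S$. The difference between the resulting value and the minimum is at most a multiple of the squared $L^2$-distance of $\mu_{\tilde\eta}(\grad\psi-\tilde\chi\mathbf j)$ from the solenoidal field $\mu_\eta(\grad\psi-\chi\mathbf j)$. These fields also differ only in $S$.

(ii) With $\mu_\flat=1-\delta\operatorname{sgn}y$ we have
\[
\divergence(\mu_\flat\grad\psi)=\divergence\big(\chi(\mu_\eta\mathbf j-2\delta\grad\psi)\big).
\]
By the method of images, the solution operator for the left-hand side is a combination of Calder\'on--Zygmund operators, reflections and restrictions to half-spaces, and it differs by $O(\delta)$ from its value at $\delta=0$. Its kernel decays like the inverse cube of the distance, which is summable over a planar array of cubes. It is therefore bounded in the supremum over the stated cubes of the $L^{36}$-norm, with a bound which by scaling does not depend upon $d$. The assertions follow from the Neumann series.

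(iii) For $\delta=0$ one has $\Delta\psi=\chi_y$ in $\mathbb R^3$ and $W_0=2\av{|\eta|}-2\av{\int|\grad\psi|^2\dd y}$. Representing $\psi$ as a Newtonian potential gives
\[
2\Big\langle\int|\grad\psi|^2\dd y\Big\rangle=\frac1{2\pi}\Big\langle\int\Big(\frac1{\sqrt{r^2+(\eta'-\eta)^2}}+\frac1r-\frac1{\sqrt{r^2+\eta^2}}-\frac1{\sqrt{r^2+\eta'^2}}\Big)\dd\bx'\Big\rangle .
\]
It remains to use $\int(r^{-1}-(r^2+\eta^2)^{-1/2})\dd\bx'=2\pi|\eta|$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

Fix a lattice $\mathscr L$ with no non-zero vector shorter than $10$, and a number $Y>0$. In this section a \emph{minimiser} is a minimiser of $\E$ among $\mathscr L$-periodic admissible functions with $|\eta|\le Y$. Minimisers exist by the direct method, since $W$ is continuous in $L^1$ by Lemma \ref{lem:W}(i).

\begin{proposition}\label{prop:small}
There is an absolute constant $Y_0$ such that, for $Y\geq Y_0$ and small $(\delta,\varepsilon)$, every minimiser is a smooth solution of \eqref{eq:trans}, \eqref{eq:EL}. Furthermore $\|\eta\|_{C^3}\to0$ as $(\delta,\varepsilon)\to0$, uniformly over all minimisers, all $\mathscr L$ and all $Y\geq Y_0$.
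\end{proposition}

\subsection{Regularity}

We use the following form of the regularity theory for almost minimal boundaries (Tamanini \cite{Ta}, together with the fact that entire perimeter minimisers in $\mathbb R^3$ are half-spaces). Suppose that, for all $r\leq 1$, no modification of a set $E\subset\mathbb R^3$ inside a ball of radius $r$ lowers its perimeter by more than $C_0r^{5/2}$. Then $\partial E$ is locally a $C^{1,1/4}$ graph over a plane, with radius and norm controlled by $C_0$.

\begin{lemma}\label{lem:reg}
For small $(\delta,\varepsilon)$ every minimiser satisfies $\|\eta\|_\infty\le C$, and $\partial\Omega$ is a $C^{1,1/4}$ surface with uniform local bounds.
\end{lemma}

\begin{proof}
Put $d=2+\|\eta\|_\infty$. Modify $\Omega$ periodically in a ball of radius $r\le1$, replace the new set by the subgraph with the same amount of fluid in each vertical column, and truncate at heights $\pm Y$. The last two operations do not increase the perimeter \cite[Lemma 14.7]{Gi}, and they produce a competitor with $|S|\le Cr^3$ in each period cell. By Lemma \ref{lem:W}(i), (ii) and H\"older's inequality, the other terms in the energy of a cell change by at most $C(dr^3+d^{1/6}r^{17/6})\le Cdr^{5/2}$. Hence $\partial\Omega$ is uniformly $C^{1,1/4}$ on the length scale $d^{-2}$.

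The function $\psi_1=\psi+\min(y,0)$ satisfies $\divergence(\mu_\eta(\grad\psi_1-1_\Omega\mathbf j))=0$. The Schauder estimate for transmission problems \cite{LV} bounds $|\grad\psi_1|$ at the centre of a ball of radius $cd^{-2}$ by a multiple of one plus its root mean square over that ball. Lemma \ref{lem:W}(ii) thus gives $|\grad\psi|\le Cd^{1/4}$ for $|y|\le d-1$.

Now truncate $\eta$ at heights $\pm s$, where $s<\|\eta\|_\infty$. The area does not increase, the gravitational energy of a cell decreases by at least $s|S|$, and its magnetic energy changes by at most $Cd^{1/2}|S|$. It follows that $d-2\le Cd^{1/2}$.
\end{proof}

We choose $Y_0$ larger than this bound, so that the constraint $|\eta|\le Y$ is inactive.

\subsection{A sharp inequality}

Write $\dd\varpi=(2\pi)^{-1}\dd\bx\dd r\dd\theta$ and $m(r)=(1+\frac34r)\ee^{-3r/4}$. For a function $\eta$ and a vector field $\bg$ on $\mathbb R^2$ define
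\[
\T(\eta,\bg)=(1-m(r))\frac{\eta'-\eta}{r}+m(r)\int_0^1\be\cdot\bg(\bx+sr\be)\dd s ,
\]
so that $q=\T(\eta,\nabla\eta)$.

\begin{lemma}\label{lem:T}
One has
\[
\int|\T(\eta,\bg)|^2\dd\varpi\le\int(\eta^2+|\bg|^2)\dd\bx,\qquad\int|\T(0,\bg)|\dd\varpi\le\frac{16}{3\pi}\int|\bg|\dd\bx .
\]
\end{lemma}

\begin{proof}
The second estimate holds because $\int m=\frac83$ and the mean of $|\cos\theta|$ is $\frac2\pi$. For the first we take Fourier transforms and fix $\bk$. The component of $\hat\bg$ perpendicular to $\bk$ gives a contribution which is odd under reflection of $\be$ in $\bk$, hence orthogonal to the rest. Its squared norm is at most $\frac12\int m^2=\frac56$ times that of this component. Write the parallel component as $\ii(k\hat\eta+\alpha)\bk/k$. The remaining contribution is
\[
2k|\hat\eta|^2+\frac{2I_1}{k}\re(\hat\eta\bar\alpha)+\frac{I_2}{k^2}|\alpha|^2,\qquad I_j=2\int_0^\infty m^j\,\frac{1-J_0(kr)}{r^2}\dd r .
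\]
With $k_1=(k^2+\frac9{16})^{1/2}$ and $k_2=(k^2+\frac94)^{1/2}$, the Laplace transforms of Bessel functions give
\[
I_1=2k_1-\frac32,\qquad\frac{k^2}{I_2}=\frac{k_2(k_2+\frac32)}{2k_2+\frac34}=\frac{k_2}2+\frac9{16}-\frac{27}{128k_2+48}>1.
\]
Comparing with $|\hat\eta|^2+|k\hat\eta+\alpha|^2$, we must show that $(k-I_1/k)^2\le(k-1)^2(1-I_2/k^2)$. Put $K=k+1$. Then
\[
\Big|k-\frac{I_1}k\Big|=\frac{k|k^2-1|}{k^2+2k_1+\frac32}\le|k-1|\frac{K(K-1)}{K^2+\frac12},
\]
so it suffices that $k^2/I_2\geq(K^2+\frac12)^2/(2K^3+\frac14)$. The right-hand side is at most $\frac12(K+K^{-1})$, and we are left with the inequality
\[
\frac9{4(k_2+k)}-\frac1{k+1}+\frac18\geq\frac{27}{64k_2+24}.
\]
For $k\le1$ we have $k_2+k\le\frac32(k+1)$, so the left-hand side is at least $\frac38>\frac{27}{120}$. For $k\geq1$ we have $k_2+k\le2(k+1)$, so it is at least $\frac18(1+k_2^{-1})$. This suffices because $k_2\geq\frac95$.
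\end{proof}

The next step rests on the fact that $\frac{16}{3\pi}<1.7<\sqrt3$. Set
\[
F(q)=qf'(q)=\frac{q^2}{(1+q^2)^{3/2}},\qquad\Phi(s)=\frac{s^2}{\sqrt{1+s^2}},\qquad M=1.7 .
\]
The function $F''=(2-11q^2+2q^4)(1+q^2)^{-7/2}$ decreases from $2$ to $0$ on $[0,q_0]$, where $q_0^2=\frac14(11-\sqrt{105})$, and $F'$ attains its maximum $F'(q_0)<0.52$ at $q_0\in(0.43,0.44)$. Let $F_1\geq F$ be the even function which equals $F$ on $[0,q_0]$ and is continued along its tangent, and put $\Psi(s)=M^2F_1(s/M)$. Then
\begin{equation}\label{eq:gap}
\Phi(s)-\Psi(s)\geq c\min(s^4,s),\qquad s\geq0.
\end{equation}
Indeed, for $s\le Mq_0$ this follows from $(1+s^2/M^2)^3\geq1+3s^2/M^2$ and $M^2<3$, while for $s\geq Mq_0$ one has $\Psi'<0.9$ and $\Phi'>0.95$. We interpret $\Phi(|\nabla\eta|)$ and $\Psi(|\nabla\eta|)$ as measures in the usual way, weighting the singular part of $\nabla\eta$ by the slope at infinity.

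Let $w=w_R=(1+|\bx|^2/R^2)^{-3/2}$ and $\bar w=\frac12(w+w')$. For any function $0\le\mathsf k(r)\le r^{-3}$ and $R\geq1$,
\begin{equation}\label{eq:w}
\Big|\mathrm{p.v.}\!\int\mathsf k\,(w'-w)\dd\bx'\Big|+\int\mathsf k\,(\sqrt{w'}-\sqrt w)^2\dd\bx'+\int_{r\geq1}\frac{|w'-w|}{r^5}\dd\bx'\le\frac{Cw}R .
\end{equation}
To see this, use Taylor's theorem for $r\le\frac12(R+|\bx|)$ and $\int w=2\pi R^2$ for larger $r$.

\begin{lemma}\label{lem:sharp}
For admissible $\eta$, large $R$ and $\lambda\in\{1,2\}$,
\[
\int\bar wF(q)\dd\varpi\le\Big(1+\frac CR\Big)\int w\big(\lambda^{-1}\eta^2+\lambda\Psi(|\nabla\eta|)\big).
\]
\end{lemma}

\begin{proof}
The case $\lambda=2$ follows from the case $\lambda=1$ by the scaling $\eta(\bx)=2\tilde\eta(\bx/2)$. We first claim that
\begin{equation}\label{eq:Tw}
\int\bar w|\T(\eta,\bg)|^2\dd\varpi\le\Big(1+\frac CR\Big)\int w(\eta^2+|\bg|^2),\qquad\int\bar w|\T(0,\mathbf b)|\dd\varpi\le M\int w|\mathbf b| .
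\end{equation}
The values of $w$ at two points of the segment $[\bx,\bx']$ have ratio $1+O(r(1+r)^3/R)$, and $m$ decays exponentially. This gives the second estimate, also for measures $\mathbf b$. For the first, expand the square and compare it with $|\T(\sqrt w\eta,\sqrt w\bg)|^2$. The same observation handles all terms which contain $\bg$. The remaining term is handled by \eqref{eq:w} and the identity
\[
\bar w(\eta'-\eta)^2-(\sqrt{w'}\eta'-\sqrt w\eta)^2=-\tfrac12(w'-w)(\eta'^2-\eta^2)-(\sqrt{w'}-\sqrt w)^2\eta\eta' .
\]

Now let $H_s(q)=\min\{|q_1|^2+2s|q_2|:q_1+q_2=q\}$, as in the $K$-method of real interpolation \cite{BeL}. Splitting $\nabla\eta=\bg+\mathbf b$ optimally for $H_{Ms}$ and using \eqref{eq:Tw}, we obtain
\[
\int\bar wH_s(q)\dd\varpi\le\Big(1+\frac CR\Big)\int w\big(\eta^2+M^2H_s(|\nabla\eta|/M)\big).
\]
Since $H_s''=2\cdot1_{\{|q|<s\}}$, the function $F_1$ is the average of $H_s$ with respect to the probability measure $-\frac12F'''(s)\dd s$ on $(0,q_0)$. Averaging the last inequality proves the lemma.
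\end{proof}

\subsection{Uniform smallness}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $\eta$ be a minimiser and put $o_1=\delta+|\varepsilon|$. Consider the variation $(1+sw^{\mathrm{per}})\eta$, where $w^{\mathrm{per}}$ is the sum of the $\mathscr L$-translates of $w$. It is induced by the map $y\mapsto y+sw^{\mathrm{per}}(\bx)\beta(y)$, where $\beta$ has compact support and $\beta(y)=y$ for $|y|\le Y_0$. Changing variables in \eqref{eq:W2} shows that the $s$-derivative of the magnetic energy of a cell is an integral over $\mathbb R^2\times\operatorname{supp}\beta$ of a quadratic polynomial in $\grad\psi$ with coefficients $O(w)$. By Lemma \ref{lem:W}(ii) we may replace $(1+\varepsilon)W$ by $W_0$ with an error $O(o_1R^2)$. Lemma \ref{lem:W}(iii) therefore gives
\[
\int w\big(\eta^2+\Phi(|\nabla\eta|)\big)+\int\frac{\eta\,\nabla w\cdot\mathbf p}{\sqrt{1+|\mathbf p|^2}}=\int\Big(\bar wF(q)+f'(q)\,\frac{\eta+\eta'}2\,\frac{w'-w}r\Big)\dd\varpi+O(o_1R^2),
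\]
where $\mathbf p$ is the absolutely continuous part of $\nabla\eta$.

The second integral on the left is at most $CR^{-1}\int w(\eta^2+\Phi)$ in modulus. The term containing $f'$ is at most $CR^{-1}(\int w\eta^2+\int\bar wF\dd\varpi)$. For $r\le1$ this follows from $f'^2\le F$. For $r\geq1$ we write $f'(q)=q+O(|\eta'-\eta|r^{-3})$, note that $q(\eta+\eta')=(\eta'^2-\eta^2)/r$, and apply \eqref{eq:w}.

Lemma \ref{lem:sharp} with $\lambda=2$ and then with $\lambda=1$ now yields, for large $R$,
\begin{equation}\label{eq:two}
\int w\eta^2\le C\int w\Phi+Co_1R^2,\qquad\int w\dd\nu\le\frac CR\int w\Phi+Co_1R^2,
\end{equation}
where $\nu=(\Phi-\Psi)(|\nabla\eta|)$. By \eqref{eq:gap}, $\Phi\le C\nu+|\mathbf p|^21_{\{|\mathbf p|\le1\}}$ and $|\mathbf p|^41_{\{|\mathbf p|\le1\}}\le C\nu$. The Cauchy--Schwarz inequality thus shows that, for every $R'\geq0$,
\begin{equation}\label{eq:crit}
\int w_R\dd\nu\le\frac{CR'^2}R+C\Big(\int_{|\bx|\geq R'}w_R\dd\nu\Big)^{1/2}+Co_1R^2 .
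\end{equation}

Take any sequence of minimisers with $o_1\to0$. By \eqref{eq:crit} with $R'=0$ we may suppose that $I(R)=\lim\int w_R\dd\nu$ exists for all integers $R\geq1$, and $I$ is increasing and bounded. If $R\geq2R'$, then $w_R\le2(w_R-w_{R'})$ for $|\bx|\geq R'$, so that
\[
I(R)\le CR'^2/R+C\big(I(R)-I(R')\big)^{1/2}.
\]
Letting $R\to\infty$ and then $R'\to\infty$ shows that $I=0$. Hence $\eta\to0$ in $L^2_{\mathrm{loc}}$ by \eqref{eq:two}.

Since minimisers may be translated arbitrarily, Lemma \ref{lem:reg} implies that they are bounded in $C^{1,1/4}(\mathbb R^2)$ and tend to zero in $C^1(\mathbb R^2)$. They therefore satisfy \eqref{eq:EL} weakly. Alternating the Schauder estimates for \eqref{eq:trans} and \eqref{eq:EL} gives smoothness and a uniform $C^4$ bound, and interpolation completes the proof.
\end{proof}

\section{Reduction to wavenumbers near unity}\label{sec:red}

\subsection{A localised magnetic energy}

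The Dirichlet--Neumann operator $|D|$ for a half-space has a slowly decaying kernel. We remove this feature by a modification which can only lower the energy. Let $\rho\le\frac1{10}$ be a small absolute constant, to be fixed in Lemma \ref{lem:LP}. Choose a smooth radial symbol $\Lambda$ with $\Lambda(\mathbf 0)>0$, $k\le\Lambda\le k+\rho$ and $\Lambda=k$ for $k\geq\rho$. For $\xi\in\mathbb R$ and Lipschitz $\eta$ with $|\eta|<\frac12$, define
\[
\tilde W(\eta,\xi)=\frac2{1-\delta^2}\min_{[\phi]=\eta-\xi}\Big\{\Big\langle\int_{-1}^1\mu_\eta|\grad\phi|^2\dd y\Big\rangle+\sum_\pm(1\mp\delta)\av{\phi\,\Lambda(D)\phi}\big|_{y=\pm1}\Big\}.
\]
Let $\tilde\E$ be \eqref{eq:E} with $\tilde W$ in place of $W$. Replacing $\Lambda(D)$ by $|D|$ recovers $W(\eta)$ for every $\xi$, so that
\begin{equation}\label{eq:lower}
\tilde\E(\eta,\xi)\le\E(\eta).
\end{equation}
The quadratic part of $\tilde W$ is $\av{(\eta-\xi)\tilde\Lambda(D)(\eta-\xi)}$, where
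\[
\tilde\Lambda=k\,\frac{\Lambda+k\tanh k}{k+\Lambda\tanh k}
\]
is smooth, positive and lies between $k$ and $\Lambda$.

\begin{lemma}\label{lem:exp}
Suppose that $\xi=0$ and that the frequencies of $\eta$ satisfy $k>\rho$. The cubic part of $\tilde W$ is $\delta\,\mathcal C(\eta)$, where $\mathcal C(\eta)=\av{\eta((|D|\eta)^2-|\nabla\eta|^2)}$. For $\delta=\varepsilon=0$ the quartic part $\tilde Q$ of $\tilde\E$ satisfies
\[
Q(\eta)-\tfrac14\rho\,\big\|1_{\{|D|\le\rho\}}|D|\eta^2\big\|^2\le\tilde Q(\eta)\le Q(\eta),
\]
where
\[
Q(\eta)=\tfrac14\av{\eta^2|D|^3\eta^2}-\tfrac13\av{\eta^3|D|^3\eta}-\tfrac18\av{|\nabla\eta|^4}.
\]
\end{lemma}

\begin{proof}
Using the minimiser $\phi$ in \eqref{eq:W1} as a test function, we see that $\tilde W-W$ is non-negative and bounded by the contribution of $\Lambda(D)-|D|$ at $y=\pm1$. The frequencies $k\le\rho$ appear in $\phi|_{y=\pm1}$ only at second order, so that $\tilde W-W$ is of fourth order. For $\delta=0$ the Fourier coefficients of $\phi|_{y=\pm1}$ are those of $\ee^{-k}(\ee^{\pm k\eta}-1)/(2k)$. Their second-order part is $\frac14k\ee^{-k}\widehat{\eta^2}$, which gives the stated bound for the fourth-order part of $\tilde W-W$.

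It remains to expand $W$. The Dirichlet integral of the harmonic function in $\Omega'$ or $\Omega$ with trace $\Phi^\pm$ is
\[
\av{\Phi^\pm|D|\Phi^\pm}\mp\av{\eta(|\nabla\Phi^\pm|^2-(|D|\Phi^\pm)^2)}
\]
to first order in $\eta$, and at leading order $\Phi^\pm=\pm\frac12(1\pm\delta)\eta$. This gives the cubic term. The formula for $Q$ follows from Lemma \ref{lem:W}(iii), the expansion $f(q)=\frac12q^2-\frac38q^4+\ldots$ and the integral $\int_0^\infty(J_0(r)-1+\frac14r^2)r^{-4}\dd r=\frac19$.
\end{proof}

\subsection{Analyticity and locality}

For $M\geq0$ set
\[
|u|_M=\sup_\bx(1+|\bx|)^{-M}|u(\bx)|,\qquad\|u\|_{s,M}=\sup_\bx(1+|\bx|)^{-M}\|u\|_{H^s(B_1(\bx))}.
\]
For $M=0$ these are the norms of the space $C_{\mathrm b}$ of bounded continuous functions and of $H^s_{\mathrm{ul}}$; the functions may take values in a Hilbert space. Consider a map between such spaces which is analytic at the origin. We call it \emph{local} if, for all $n$ and $M$, there is a ball on which its $n$th derivative is uniformly bounded from the spaces with weights $M_1,\ldots,M_n$ to that with weight $M_1+\ldots+M_n$, whenever this sum is at most $M$. Parameters are regarded as constant functions.

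Products and pointwise analytic functions in $H^2_{\mathrm{ul}}$ are local, and so are compositions of local maps. A Fourier multiplier whose symbol has bounded derivatives of all orders is local, since repeated commutation with $\bx$ shows that its norm between distant discs decays faster than any power of their distance. Finally, suppose that $\mathcal N$ is local and that $\mathcal N$ and $\mathrm d_1\mathcal N$ vanish at the origin. Then the small solution of $f=\mathcal N(f,u)$ is a local function of $u$, because the Neumann series for $(I-\mathrm d_1\mathcal N)^{-1}$ converges in the weighted norms.

Fix $\iota=\frac1{50}$ and a smooth real radial symbol $\Pi$ which is supported in $\{|k-1|\le\iota/2\}$ and equals $1$ at $k=1$. We use a variant of Moreau's envelope:
\begin{equation}\label{eq:J}
\J(u,\xi)=\min_\eta\big\{\tilde\E(\eta,\xi)+\tfrac12\|\Pi(D)\eta-u\|^2\big\}.
\end{equation}
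The minimum is taken over functions with the periods of $u$ in a small fixed ball in $H^3_{\mathrm{ul}}$. Write $\tau_\bx u=u(\bx+\cdot)$.

\begin{lemma}\label{lem:J}
Let $(\delta,\varepsilon,\xi)$ and $\|u\|_\infty$ be sufficiently small, independently of the lattice. The functional in \eqref{eq:J} is strictly convex and its minimiser is an interior point $\eta(u)$. The map $u\mapsto\eta(u)$ is the restriction of a local map $C_{\mathrm b}\to H^3_{\mathrm{ul}}$ which commutes with Euclidean motions. Furthermore $\J(u,\xi)=\av{j(\tau_\bx u)}$, where the function $j(u)=j(u;\delta,\varepsilon,\xi)$ is analytic, $O(2)$-invariant and unchanged under $(u,\delta,\xi)\mapsto-(u,\delta,\xi)$. It satisfies
\begin{equation}\label{eq:j}
|\mathrm d^nj[u](u_1,\ldots,u_n)|\le C|u_1|_{20}\cdots|u_n|_{20},\qquad1\le n\le5,
\end{equation}
as do its first two derivatives with respect to the parameters.
\end{lemma}

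\begin{proof}
Flatten the interface by $y\mapsto y+(1-|y|)\eta$ (cf.\ \cite{GH}) and write
\[
\phi=\psi+\tfrac12(\eta-\xi)(1-|y|)\operatorname{sgn}y,
\]
where $\psi$ has no jump. At $(\eta,\delta)=0$ the quadratic form for $\psi$ at frequency $\bk$ is
\[
\int_{-1}^1(|\psi_y|^2+k^2|\psi|^2)\dd y+\Lambda(\bk)\sum_\pm|\psi(\pm1)|^2 .
\]
It is uniformly equivalent to $\int(|\psi_y|^2+(1+k^2)|\psi|^2)\dd y$ and dominates each of its $\bk$-derivatives. Its inverse therefore defines a multiplier of the above type. The coefficients of the full problem are analytic functions of $(\eta,\nabla\eta,\delta)$. It follows that $\grad\phi\in H^2_{\mathrm{ul}}(\mathbb R^2;L^2(-1,1))$ and $\Lambda(D)^{1/2}\phi|_{y=\pm1}\in H^2_{\mathrm{ul}}$ are local functions of $\eta\in H^3_{\mathrm{ul}}$ and the parameters.

The variational derivative of $\tilde\E$ has the form $g_0+\nabla\cdot\bg_1$, where $g_0,\bg_1\in H^2_{\mathrm{ul}}$ are local. The linearisation at the origin of the Euler--Lagrange equation for \eqref{eq:J} has the symbol $\ell_0+\Pi^2$, where $\ell_0=1+k^2-2\tilde\Lambda$. This symbol is smooth and comparable with $1+k^2$, since $\ell_0=(k-1)^2$ for $k\geq\rho$ and $\ell_0\geq\frac12$ for $k\le\rho$. Its inverse is local from $H^1_{\mathrm{ul}}$ to $H^3_{\mathrm{ul}}$, and we obtain a local, equivariant solution $\eta(u)$.

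Regard the second variation of $\tilde\E$ as a quadratic form on periodic functions in $H^1$. It depends continuously upon $(\eta,\nabla\eta)\in L^\infty$, upon $\grad\phi\in L^\infty(\mathbb R^2;L^2(-1,1))$ and upon the parameters, uniformly in the lattice. This proves strict convexity. Finally let $j(u)$ be the integrand of \eqref{eq:J} at $\bx=\mathbf0$ and $\eta=\eta(u)$, with the boundary terms written as squares of $\Lambda(D)^{1/2}\phi$. Locality gives \eqref{eq:j}, and the last symmetry comes from the reflection $y\mapsto-y$.
\end{proof}

\subsection{The reduced functional}

We say that a functional $R(v)=\av{f(\tau_\bx v)}$ has a \emph{density of norm at most $\varsigma$} on the ball $\|v\|_\infty<K$ if $f$ is $O(2)$-invariant and of class $C^2$ there, with
\[
|\mathrm df[0](u)|\le\varsigma|u|_{20},\qquad|\mathrm d^2f[v](u_1,u_2)|\le\varsigma(1+|v|_{20})^2|u_1|_{20}|u_2|_{20}.
\]
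Put $a=(|\varepsilon|+\delta^2)^{1/2}$. To prove our theorems it suffices to consider sequences $(\delta,\varepsilon)\to0$ for which
\[
\varepsilon/a^2\to\hat\varepsilon,\qquad\delta/a\to\hat\delta,\qquad t:=\hat\varepsilon/\hat\delta^2\in[-\infty,\infty]\setminus\{t_1,t_2\}.
\]
From now on all limits refer to such a sequence. By Proposition \ref{prop:small} we can choose $K\to\infty$ with $aK\to0$ so that $\|\Pi(D)\eta\|_\infty\le aK/4$ for all minimisers $\eta$. Define $\ell=\ell_0/(\ell_0+\Pi^2)$, $T=\Pi/(\ell_0+\Pi^2)$ and
\[
F_0(v)=-\hat\varepsilon\av{Tv\,|D|Tv}-\hat\delta\,\mathcal C(Tv)+\tilde Q(Tv),
\]
where $Tv=T(D)v$. Note that $T=1$ at $k=1$, and that $\ell$ is comparable with $(k^2-1)^2$ near $k=1$.

\begin{lemma}\label{lem:red}
Suppose that $|\xi|\le a^2$, $\|v\|_\infty<K$ and the frequencies of $v$ satisfy $|k-1|\le2\iota$. Then
\[
a^{-4}\big(\J(av,\xi)-\J(0,\xi)\big)=\frac1{2a^2}\av{v\,\ell(D)v}+F_0(v)+R(v),
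\]
where $R$ has a density of norm $o(1)$, uniformly in $\xi$. For $\|v\|_\infty=O(1)$ the function $\xi\mapsto\J(av,\xi)$ has negative second derivative and attains its maximum at a point $\xi=O(a^3)$.
\end{lemma}

\begin{proof}
Expand $j$ in powers of $u=av$. The linear term has zero mean. For $\xi=0$ the mean of the quadratic term does not depend upon $\delta$ and equals
\[
\tfrac12\av{u\,\ell(D)u}-\varepsilon\av{Tu\,|D|Tu}
\]
up to a smooth multiplier of size $O(\varepsilon^2)$. By symmetry, $\xi$ changes the coefficient of this term by $O(|\xi|(\delta+|\xi|))$. The cubic term vanishes for $\delta=\xi=0$. By Lemma \ref{lem:exp} and the stationarity of $\eta(u)=Tu+\ldots$, the cubic and quartic terms have the means $-\delta\,\mathcal C(Tu)$ and $\tilde Q(Tu)$, up to coefficients of size $O(a^2)$ and $O(a)$ respectively. After scaling, all these errors have densities of norm $o(1)$. By \eqref{eq:j} the Taylor remainder has a density of norm $O(aK)$.

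At the origin, a calculation with constant functions gives
\[
\partial_\xi^2\J=-\frac{2\tilde\Lambda(\mathbf0)}{1-2\tilde\Lambda(\mathbf0)}<0 .
\]
The above estimates also show that $\partial_\xi\J(av,0)=O(a^3)$, which proves the last assertion.
\end{proof}

The multilinear forms in $F_0$ have densities with Schwartz kernels, because Taylor coefficients of local maps are bounded for all weights and $T(D)$ is smoothing.

\section{Pattern selection}\label{sec:sel}

Let $\B$ be the space of real trigonometric polynomials whose frequencies satisfy $|k-1|\le\iota$. Throughout this section $v\in\B$ is doubly periodic. Put $L=-\Delta-1$, where $\Delta$ is now the horizontal Laplacian. Define
\[
p=0\quad(t<t_1),\qquad p=Ae_6\quad(t_1<t<t_2),\qquad p=Ae_4\quad(t>t_2),
\]
where $A$ is given by \eqref{eq:amp} with $(\hat\delta,\hat\varepsilon)$ in place of $(\delta,\varepsilon)$. We refer to these as the flat, hexagonal and square cases; constants may now depend upon $t$. Let $\M$ be the set of all translates and rotations of $p$. The distance of $v$ from the pattern is measured locally, by
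\[
d(\bx)=\min_{p'\in\M}|\tau_\bx v-p'|_5,\qquad X(v)=\av{d^2+d^4}.
\]
The aim of this section is the following inequality.

\begin{proposition}\label{prop:key}
There is a constant $\nu$, which is zero in the flat case, such that
\[
F_0(v)-F_0(p)\geq cX(v)+\nu\av{vLv}-C(1+\|v\|_\infty)^2\|Lv\|^2 .
\]
\end{proposition}

We repeatedly use the estimate $\av{|\tau_\bx u|_M^2}\le C\|u\|^2$, valid for $M>1$ and periodic $u$ with frequencies in a fixed disc. It follows from the Sobolev and Bernstein inequalities.

\subsection{Equations for the pattern}

Let $v_n$ be obtained from $v$ by the multiplier $\ee^{\ii n\arg\bk}$, so that
\begin{equation}\label{eq:vn}
v_0=v,\qquad\bar v_n=(-1)^nv_{-n},\qquad(\partial_x\pm\ii\partial_z)v_n=\ii|D|v_{n\pm1}.
\end{equation}
In the flat case put $Z=(v,v^2)$. Otherwise let $N\in\{4,6\}$ and let $Z=Z(v)$ be the vector with components
\begin{align}
&v_{n+N}v_l-v_nv_{l+N},&&-2N\le n,l\le N,\label{eq:Z1}\\
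&\frac1N\sum_{n=0}^{N-1}v_{n+l}\bar v_n-\av{p^2}\delta_{l0},&&0\le l<N,\label{eq:Z2}\\
&\frac16\sum_{n=0}^5\ee^{\ii(l-2n)\pi/3}v_nv_{l-n}-\frac A2v_l,&&0\le l<6\quad(\text{for }N=6\text{ only}),\label{eq:Z3}
\end{align}
together with the expressions obtained by replacing each $v_n$ by $v_{-n}$. Then $\|Z\|^2$ is $O(2)$-invariant.

Suppose that
\begin{equation}\label{eq:form}
v_n=\sum_{j=0}^{N-1}A_j\ee^{\ii n\theta_j},\qquad\theta_j=\theta_0+2\pi j/N,
\end{equation}
at some point. Then \eqref{eq:Z1} vanishes there, while \eqref{eq:Z2} and \eqref{eq:Z3} are the discrete Fourier transforms of $|A_j|^2-\frac14A^2$ and $A_{j-1}A_{j+1}-\frac12AA_j$. In particular $Z$ vanishes on $\M$.

\begin{lemma}\label{lem:rigid}
One has $X(v)\le C(\|Z\|^2+\|Lv\|^2)$.
\end{lemma}

\begin{proof}
The flat case is immediate. Otherwise put $Z_1=|Z|+\sum_{|n|\le2N}|(|D|-1)v_n|$, and let $\sigma_0$ be a small constant.

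\emph{Fitting at a point.} Suppose that $|Z|\le\sigma\le\sigma_0$ at some point. By \eqref{eq:Z2} there is an index $0\le n<N$ with $|v_n|\geq c$. Put $\lambda=v_{n+N}/v_n$, so that $v_{l+N}=\lambda v_l+O(\sigma)$ by \eqref{eq:Z1}. The choice $l=-n-N$ and \eqref{eq:vn} give $|\lambda|=1+O(\sigma)$. Hence \eqref{eq:form} holds for $|n|\le2N$ up to $O(\sigma)$, where $\ee^{\ii N\theta_0}=\lambda/|\lambda|$. By \eqref{eq:vn}, \eqref{eq:Z2} and \eqref{eq:Z3}, the relations
\[
A_{j+N/2}=\bar A_j,\qquad|A_j|=\tfrac12A,\qquad A_0A_2A_4=\tfrac18A^3\quad(N=6)
\]
hold up to $O(\sigma)$. These relations characterise $\M$. There is thus a pattern $p'\in\M$ with $|v_n-p'_n|\le C\sigma$ at this point for $|n|\le2N$.

The same formulae recover $\ee^{\ii N\theta_0}$ and the $A_j$ as Lipschitz functions of $U_{p'}=(p'_n)_{|n|\le N}$. Therefore
\begin{equation}\label{eq:lip}
|p'_n(\bx)-p''_n(\bx)|\le C(1+|\bx-\bx_0|)\,|U_{p'}(\bx_0)-U_{p''}(\bx_0)|,\qquad p',p''\in\M,\quad|n|\le2N .
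\end{equation}

\emph{Propagation.} Let $p^0$ be the pattern fitted at the origin; choose it arbitrarily if $|Z(\mathbf0)|>\sigma_0$. Fix $\bx$ and let $\sigma$ be the supremum of $Z_1$ on the disc of radius $|\bx|$ about the origin. Suppose first that $\sigma\le\sigma_0$. For any $p'\in\M$, the existence of a fitted pattern at each point, together with \eqref{eq:vn} and \eqref{eq:lip}, gives
\[
|\nabla(U_v-U_{p'})|\le C|U_v-U_{p'}|+C\sigma
\]
on this disc. By Gronwall's inequality, patterns fitted at points at most one unit apart have values of $U$ there which differ by $O(\sigma)$. Summing \eqref{eq:lip} along the segment from $\mathbf0$ to $\bx$, we obtain $|v(\bx)-p^0(\bx)|\le C(1+|\bx|)^2\sigma$. If instead $\sigma>\sigma_0$, then \eqref{eq:Z2} gives $|v(\bx)-p^0(\bx)|\le C\sigma^{1/2}$.

In both cases the bound $C(1+|\bx|)^2\min(\sigma,\sigma^{1/2})$ holds. Hence $d(\mathbf0)^2+d(\mathbf0)^4\le C|Z_1|_3^2$, and it remains to average over translations.
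\end{proof}

\subsection{Identities on the critical circle}

A \emph{regular functional} is a real constant plus a sum of real forms
\[
\sum_{\bk_1+\ldots+\bk_n=\mathbf0}\Gamma(\bk_1,\ldots,\bk_n)\hat v(\bk_1)\cdots\hat v(\bk_n),\qquad n=2,3,4,
\]
with smooth, symmetric, $O(2)$-invariant symbols $\Gamma$. Such symbols are smooth functions of the scalar products $\bk_i\cdot\bk_j$ (Schwarz \cite{Sc}). The \emph{coupling function} of a quartic form is defined by
\[
\gamma(\cos^2\alpha)=3\Gamma(\bk,-\bk,\bk',-\bk'),
\]
where $\bk,\bk'$ are unit vectors at angle $\alpha$; it is smooth on $[0,1]$. We write $F\equiv F'$ if two regular functionals have the same constant term, the same quadratic and cubic symbols on unit vectors, and the same coupling function. Every regular functional thus satisfies
\begin{equation}\label{eq:normal}
F\equiv\mathrm{const}-\epsilon\av{v^2}-\kappa\av{v^3}+Q_\gamma(v)
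\end{equation}
for some numbers $\epsilon,\kappa$ and a quartic form $Q_\gamma$ with coupling function $\gamma$.

\begin{lemma}\label{lem:shell}
If $F\equiv F'$, then there is a constant $\nu$, which is zero in the flat case, such that
\[
|F(v)-F'(v)-\nu\av{vLv}|\le C(1+\|v\|_\infty)\|Lv\|X(v)^{1/2}.
\]
\end{lemma}

\begin{proof}
We claim that each symbol of $F-F'$ is a combination of the functions $n_i-1$, where $n_i=|\bk_i|^2$, with smooth invariant coefficients. For quadratic and cubic symbols, which depend only upon the $n_i$, this is Hadamard's lemma.

A quartic symbol depends upon the $n_i$ and upon $s_j=|\bk_1+\bk_j|^2$, $j=2,3,4$, where $\sum s_j=\sum n_i$. Modulo the $n_i-1$ it is therefore a smooth function of the point $4(s_2,s_3,s_4)/\sum n_i$ of a closed triangle. This function vanishes on the boundary of the triangle, because the coupling function does, and is hence divisible by $s_2s_3s_4$. The Gram determinant of the three planar vectors $\bk_1+\bk_j$ vanishes. Its off-diagonal entries are $\frac12(n_1+n_4-n_2-n_3)$ and its permutations, so that $s_2s_3s_4$ is itself a combination of the $n_i-1$. This proves the claim.

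It follows that $F-F'=\av{Lv\cdot\mathcal N(v)}$, where $\mathcal N$ is an equivariant sum of multilinear operators of degree one to three with Schwartz kernels, and the frequencies of $\mathcal N(v)$ lie near the unit circle. The function $\mathcal N(p)$ has the symmetries of $p$ and therefore equals $\nu p$ for some $\nu$. Hence $|\mathcal N(v)-\nu v|\le C(d+d^3)$ pointwise, and $d\le C+\|v\|_\infty$.
\end{proof}

We now identify the coefficients for our problem. Choose a smooth function $g_\rho$ with
\[
s^{3/2}-3\rho s\le g_\rho(s)\le s^{3/2},\qquad g_\rho(s)=-\rho s\quad(s\le\rho^2),\qquad g_\rho(s)=s^{3/2}\quad(s\geq4\rho^2).
\]
Define $F_1$ in the same way as $F_0$, using $Q$ in place of $\tilde Q$ and replacing $\av{\eta^2|D|^3\eta^2}$ by $\av{\eta^2g_\rho(-\Delta)\eta^2}$. Then $F_1$ is regular. By Lemma \ref{lem:exp}, $F_0\geq F_1$, with equality on multiples of $e_4$ and $e_6$.

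The coupling functions of $\av{v^2g(-\Delta)v^2}$ and $\av{|\nabla v|^4}$ are $g(0)+g(2+2\sqrt\tau)+g(2-2\sqrt\tau)$ and $1+2\tau$. Hence $F_1$ satisfies \eqref{eq:normal} with $\epsilon=\hat\varepsilon$, $\kappa=\hat\delta/2$ and a coupling function $\gamma$ which differs by $O(\rho(1-\tau))$ from
\[
\gamma_0(\tau)=\tfrac1{\sqrt2}\big((1+\sqrt\tau)^{3/2}+(1-\sqrt\tau)^{3/2}\big)-\tfrac98-\tfrac14\tau
\]
and coincides with it for $\tau\le\frac12$. (The function $\gamma_0$ agrees with the coefficients in \cite{Ga,FE}.) In particular
\begin{equation}\label{eq:q}
\qh=\tfrac16\gamma(1)+\tfrac23\gamma(\tfrac14),\qquad\qs=\tfrac14\gamma(1)+\tfrac12\gamma(0).
\end{equation}

For any functional \eqref{eq:normal} define $\qh,\qs$ by \eqref{eq:q}. Apart from the constant, its values on positive multiples of $e_4$ and $e_6$ with $\av{v^2}=m$ are
\begin{equation}\label{eq:values}
G_{\mathrm S}(m)=-\epsilon m+\qs m^2\qquad\text{and}\qquad-\epsilon m-\sqrt{\tfrac23}\,\kappa m^{3/2}+\qh m^2 .
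\end{equation}
Given $b\in(0,\qh)$, put
\[
G_{\mathrm H}(m)=-\Big(\epsilon+\frac{\kappa^2}{6b}\Big)m+(\qh-b)m^2 .
\]
For $\kappa>0$ this is a lower bound for the second function in \eqref{eq:values}, tangent to it at $m=\kappa^2/(6b^2)$. Let $\Theta$ be the quadratic polynomial with
\[
\Theta(0)=\gamma(0),\qquad\Theta(\tfrac14)=\gamma(\tfrac14)-\tfrac32b,\qquad\Theta(1)=\tfrac12\gamma(1),
\]
and write $\Theta(\cos^2\alpha)=a_0+a_1\cos2\alpha+a_2\cos4\alpha$. Then
\begin{equation}\label{eq:a}
a_0=\qh-b,\qquad a_0+a_2=\qs,\qquad a_1=\tfrac14\gamma(1)-\tfrac12\gamma(0).
\end{equation}

\begin{lemma}\label{lem:LP}
If $\rho$ is a sufficiently small absolute constant, then for $F_1$ there exists $b\in[b_\star,\qh)$ such that $a_1>0$, the function $(\gamma-\Theta)/\tau$ is positive on $[0,1]$, and
\begin{itemize}
\item in the flat case, $\epsilon+\kappa^2/(6b)<0$;
\item in the hexagonal case, $\av{p^2}=\kappa^2/(6b^2)$ minimises $G_{\mathrm H}$, and $\min G_{\mathrm H}<\min G_{\mathrm S}$;
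\item in the square case, $\av{p^2}$ minimises $G_{\mathrm S}$, and $\min G_{\mathrm S}<\min G_{\mathrm H}$.
\end{itemize}
All minima are taken over $m\geq0$.
\end{lemma}

\begin{proof}
We have $\gamma(1)=\frac58$ and $\gamma(0)=\sqrt2-\frac98<\frac5{16}$, so that $a_1>0$.

By the binomial series, $\gamma_1(\tau)=(\gamma_0(\tau)-\gamma_0(0))/\tau$ is convex and increasing, with $\gamma_1(0)>0.28$ and $\gamma_1(1)<0.34$. The function $(\gamma_0-\Theta)/\tau$ is the sum of two terms. The first is the affine function with values $6b$ at $\frac14$ and $\frac5{16}$ at $1$. The second is the difference between $\gamma_1$ and its secant through these two points. On $[0,\frac14]$ the second term is non-negative, and for $b\geq b_\star$ the first is at least $8b_\star-\frac5{48}>0.07$. On $[\frac14,1]$ the first term exceeds $0.13$ and the second exceeds $-0.06$. Positivity therefore holds uniformly in $b$, and persists for $\gamma$ if $\rho$ is small.

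In the flat case $\epsilon+\kappa^2/(6\qh)<0$, and we take $b$ close to $\qh$. In the hexagonal case we define $b$ by $t=(2\qh-3b)/(24b^2)$; the right-hand side decreases from $t_2$ to $t_1$ on $[b_\star,\qh]$. With $m=\kappa^2/(6b^2)$ one has $\epsilon=(2\qh-3b)m$, so that $G_{\mathrm H}'(m)=0$, $m=\av{p^2}$ and
\[
\min G_{\mathrm H}=-(\qh-b)m^2,\qquad\min G_{\mathrm S}=-\frac{(2\qh-3b)_+^2}{4\qs}m^2 .
\]
The first number is the smaller for $b_\star<b<\qh$, and they coincide for $b=b_\star$. In the square case take $b=b_\star$. The two minima coincide for $t=t_2$, and decreasing $\kappa$ at fixed $\epsilon$ strictly increases $\min G_{\mathrm H}$.
\end{proof}

\subsection{The selection inequality}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $F=F_1-\varsigma\|Z\|^2$, where $\varsigma>0$ is small and fixed. This functional is regular and its coefficients in \eqref{eq:normal} are close to those of $F_1$. Since $\|Z\|^2$ vanishes to second order at $p$, the restriction of $F$ to multiples of $p$ is still critical at $p$. The conclusions of Lemma \ref{lem:LP} therefore hold for $F$, provided that in the hexagonal case we adjust $b$ to retain $\av{p^2}=\kappa^2/(6b^2)$. We use the notation of that lemma for $F$ and discard its constant term. Then $F(p)=\min(\min G_{\mathrm H},\min G_{\mathrm S})$.

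\emph{Step 1: a sum of squares.} Let $\varphi_1\geq0$ be a radial Schwartz function with unit integral and frequencies in the unit disc. For large $R$ put $\varphi=R^{-2}\varphi_1(\cdot/R)$ and
\[
m=\tfrac12\varphi*(v^2+|v_4|^2),\qquad P_n=\varphi*(vv_n),\quad n=2,4 .
\]
Note that $\av m=\av{v^2}$ and $|P_4|\le m$. Direct evaluation shows that $a_0\|m\|^2+a_1\|P_2\|^2+a_2\|P_4\|^2$ has the coupling function
\[
\Theta+\big(\hat\varphi(\bk-\bk')^2+\hat\varphi(\bk+\bk')^2\big)\Theta_1,\qquad\Theta_1=a_0\cos^42\alpha+a_1\cos^2\alpha+a_2\cos^22\alpha .
\]
Let $\gamma_R$ be $\gamma$ minus this function. Unless $\alpha$ is within $2/R$ of $0$ or $\pi$, we have $\gamma_R=\gamma-\Theta\geq0$. At $\alpha=0$ we have $\Theta=\Theta_1=\frac12\gamma>0$, so that for $|\alpha|\le2/R$
\[
\gamma_R=(\gamma-\Theta-\Theta_1)+\big(1-\hat\varphi(\bk-\bk')^2\big)\Theta_1\geq-C\alpha^2+cR^2\alpha^2\geq0 .
\]
Hence $\gamma_R\geq0$, $\gamma_R(1)=0$ and $\gamma_R(\frac14)=\frac32b$.

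Choose a smooth function $0\le\beta_1\le1$ with $\beta_1(s)+\beta_1(4-s)=1$ and $\beta_1=1$ on $[0,\frac32]$, and put $g(s)=\beta_1(s)\gamma_R(\frac14(s-2)^2)$, extended by zero for $s\geq4$. Then $g\geq0$ and $\av{v^2g(-\Delta)v^2}$ has the coupling function $\gamma_R$. There is a smooth real radial symbol $\beta$, independent of $R$, supported near the unit circle and equal to $1$ on it, with $\frac32b\beta^2\le g(k^2)$. Writing $B=\beta(D)v^2$, we have
\[
F\equiv F^\sharp:=-\epsilon\av m-\kappa\av{vB}+a_0\|m\|^2+a_1\|P_2\|^2+a_2\|P_4\|^2+\av{v^2g(-\Delta)v^2},
\]
and the last term is at least $\frac32b\|B\|^2$.

\emph{Step 2: the order parameter.} Define $\lambda=P_4/m$ (with $\lambda=0$ where $m=0$) and $\Xi=|\lambda|^2\in[0,1]$. Thus $\Xi=1$ for squares and $\Xi=0$ for hexagons. At each point $\bx$ we use the inequality
\[
\Big(\varphi*\Big|B-\frac\kappa{3b}\big(v-\bar\lambda(\bx)v_4\big)\Big|^2\Big)(\bx)\geq0
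\]
and the identity
\[
\big(\varphi*|v-\bar\lambda(\bx)v_4|^2\big)(\bx)=(1-\Xi)\big(m+\tfrac12E_2\big),\qquad E_2=\varphi*(v^2-|v_4|^2).
\]
Taking means and using \eqref{eq:a} and $a_1>0$, we obtain
\begin{equation}\label{eq:convex}
F^\sharp(v)\geq\av{(1-\Xi)G_{\mathrm H}(m)+\Xi G_{\mathrm S}(m)}-\frac{\kappa^2}{12b}\av{(1-\Xi)E_2}-\kappa\re\av{\bar\lambda E_3},
\end{equation}
where $E_3=\varphi*(v_4B)$. Let $\Xi_\star$ be $0$, $\Xi$ or $1-\Xi$ in the flat, hexagonal or square case respectively. The first term on the right of \eqref{eq:convex} is at least $F(p)+c\av{\Xi_\star}$.

\emph{Step 3: the error terms.} The constants in this step do not depend upon $R$. The symbol of $v^2-|v_4|^2$ vanishes for $\bk_1+\bk_2=\mathbf0$. Hence $E_2=\varphi*\nabla\cdot\mathbf J_2$, where $\mathbf J_2$ is a quadratic operator with a Schwartz kernel. We have $|\mathbf J_2|\le C(1+d^2)$, and $|\mathbf J_2|\le Cd^2$ in the flat case. Since $\av{E_2}=0$ and $\|\nabla\varphi\|_{L^1}\le C/R$, it follows in all three cases that
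\[
|\av{(1-\Xi)E_2}|=|\av{\Xi E_2}|\le CR^{-1}(\av{\Xi_\star}+X).
\]

The symmetrised symbol of $v_4B$ is $\frac13\sum_j\ee^{4\ii\arg\bk_j}\beta(\mathbf s-\bk_j)$, where $\mathbf s=\bk_1+\bk_2+\bk_3$. It vanishes on the set $\{\mathbf s=\mathbf0,\ |\bk_j|=1\}$ of equilateral triples, on which the five functions $\mathbf s$, $|\bk_j|^2-1$ have independent differentials. Hadamard's lemma therefore gives
\[
E_3=\varphi*\big(\nabla\cdot\mathbf J_3(v,v,v)+\mathcal N_3(Lv,v,v)\big),
\]
where the trilinear operators have Schwartz kernels and symbols supported in $\{|\mathbf s|\le2\iota\}$. We may take $\mathbf J_3$ to be symmetric. Because the original symbol is even, we may also take the symbol of $\mathbf J_3$ to be odd.

In the square case the sum of two frequencies of $p'\in\M$ has length $0$, $\sqrt2$ or $2$. Thus $\mathbf J_3(u,p',p')=\mathbf0$ and $\mathcal N_3(u,p',p')=0$ for all $u\in\B$, and the same is trivially true in the flat case. Consequently
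\[
|\mathbf J_3|\le C(d^2+d^3),\qquad|\mathcal N_3|\le C(d+d^2)|\tau_\bx Lv|_5 .
\]
In the hexagonal case $\mathbf J_3(p',p',p')$ is constant. It vanishes because $p$ is even and the symbol is odd. Consequently
\[
|\mathbf J_3|\le C(d+d^3),\qquad|\mathcal N_3|\le C(1+d^2)|\tau_\bx Lv|_5 ,
\]
and here $\|\lambda\|^2=\av{\Xi_\star}$. Since $|\lambda|\le1$, we find in all cases that
\[
|\av{\bar\lambda E_3}|\le CR^{-1}(\av{\Xi_\star}+X)+C\|Lv\|(\av{\Xi_\star}+X)^{1/2}.
\]

\emph{Step 4: conclusion.} Recall that $F_0\geq F+\varsigma\|Z\|^2$, with equality at $p$. Combining \eqref{eq:convex} and Step 3 with Lemmas \ref{lem:rigid} and \ref{lem:shell}, we obtain
\[
F_0(v)-F_0(p)\geq\Big(c-\frac CR\Big)(\av{\Xi_\star}+X)+\nu\av{vLv}-C_R(1+\|v\|_\infty)\|Lv\|(\av{\Xi_\star}+X)^{1/2}-C\|Lv\|^2,
\]
where $c$ and $C$ do not depend upon $R$. Fix $R$ large and apply Young's inequality.
\end{proof}

\section{Existence and uniqueness of ground states}\label{sec:final}

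\subsection{Perturbations}

The next lemma shows that a small invariant perturbation acts to first order only upon the amplitude and wavenumber of the pattern, even when $v$ contains defects.

\begin{lemma}\label{lem:pert}
Suppose that $R$ has a density of norm at most $\varsigma$ on a ball which contains $p$. There are constants $\beta_0,\beta_1$, which are zero in the flat case, such that
\[
\big|R(v)-R(p)-\beta_0\av{v^2-p^2}-\beta_1\av{vLv}\big|\le C\varsigma\big(X(v)+\|Lv\|^2\big)
\]
for all periodic $v\in\B$ in this ball.
\end{lemma}

\begin{proof}
In the flat case this is Taylor's theorem, since the linear term has zero mean. Otherwise let $f$ be the density. Choose a radial Schwartz function $\zeta$ with unit integral and frequencies in the disc of radius $\iota$, and put $\bar f(v)=\int\zeta(\bx)f(\tau_\bx v)\dd\bx$. This is also a density for $R$, of norm at most $C\varsigma$, and it equals $R(p)$ on $\M$.

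Write $p=\frac12A\sum_j\ee^{\ii\bk_j\cdot\bx}$. The function $\bx\mapsto\mathrm df[\tau_\bx p](\ee^{\ii\bk\cdot})$ has the periods of $p$. Inserting its Fourier series into
\[
\mathrm d\bar f[p](\ee^{\ii\bk\cdot})=\int\zeta(\bx)\ee^{\ii\bk\cdot\bx}\,\mathrm df[\tau_\bx p](\ee^{\ii\bk\cdot})\dd\bx ,
\]
we see that for $|k-1|\le\iota$ only the frequencies $-\bk_j$ contribute. By symmetry the $j$th contribution is $\mathsf m(k,\angle(\bk,\bk_j))$, where $\mathsf m$ is real, even in the angle and supported near $(1,0)$. The weight in the definition of a density ensures that $\|\mathsf m\|_{C^{18}}\le C\varsigma$. For a general element $p'=\sum_jA_j\ee^{\ii\bk_j'\cdot\bx}$ of $\M$ it follows that
\[
\mathrm d\bar f[p'](\ee^{\ii\bk\cdot})=\frac2A\sum_j\bar A_j\,\mathsf m(k,\angle(\bk,\bk_j')).
\]

Now define
\[
f_2(v)=\sum_{\bk,\bk'}\mathsf b(\bk,\bk')\hat v(\bk)\overline{\hat v(\bk')},\qquad\mathsf b(\bk,\bk')=A^{-1}\big(\mathsf m(k,\alpha)+\mathsf m(k',\alpha)-\mathsf m(1,\alpha)\big),
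\]
where $\alpha=\angle(\bk,\bk')$ and $\mathsf b$ is cut off smoothly outside $\{|k-1|,|k'-1|\le\iota\}$. Its kernel on $\mathbb R^4$ decays like the inverse $18$th power of the distance, so that $f_2$ is a quadratic form of norm at most $C\varsigma$ with respect to $|\cdot|_5$. By construction $f_2$ is constant on $\M$, and $\mathrm df_2[p']=\mathrm d\bar f[p']$ on $\B$ for every $p'\in\M$. Taylor's theorem at the nearest point of $\M$ gives
\[
|(\bar f-f_2)(\tau_\bx v)-(\bar f-f_2)(p)|\le C\varsigma\big(d(\bx)^2+d(\bx)^4\big).
\]
Finally $\av{f_2(\tau_\bx v)}=\av{v\,\mathsf b(D,D)v}$, and $\mathsf b(\bk,\bk)=\beta_0+\beta_1(k^2-1)+O(\varsigma(k^2-1)^2)$.
\end{proof}

\subsection{The periodic patterns}

In the flat case put $\eta_\star=u_\star=0$, $\xi=0$ and $r=\omega=1$. Otherwise consider $a^{-4}\J(arp(\omega\,\cdot),\xi)$ for $(r,\omega)$ in a small fixed closed rectangle centred at $(1,1)$ and $|\xi|\le a^2$. By Lemma \ref{lem:red} it has a unique, interior maximum in $\xi$, whose value is
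\[
\frac{r^2\ell(\omega)}{2a^2}\av{p^2}+F_0(rp(\omega\,\cdot))+o(1).
\]
By \eqref{eq:values}, $r=1$ is the unique positive minimiser of $F_0(rp)$. The maximum in $\xi$ therefore attains its minimum over the rectangle at an interior point $(r,\omega)=(1,1)+o(1)$. We fix these values of $r,\omega,\xi$, at which all three partial derivatives vanish, and put
\[
u_\star=arp(\omega\,\cdot),\qquad\eta_\star=\eta(u_\star).
\]
By equivariance $\eta_\star$ has all the symmetries of $u_\star$, and $\eta_\star=Tu_\star+o(a)=u_\star+o(a)$.

\begin{lemma}\label{lem:exact}
One has $\E(\eta_\star)=\J(u_\star,\xi)$.
\end{lemma}

\begin{proof}
The flat case is trivial. Otherwise $\Pi(D)\eta_\star$ is a multiple of $u_\star$ by symmetry, and stationarity in $r$ gives $\av{(\Pi(D)\eta_\star-u_\star)u_\star}=0$. Hence $\Pi(D)\eta_\star=u_\star$.

Stationarity in $\xi$ gives $\partial_\xi\tilde W(\eta_\star,\xi)=0$. A change in $\xi$ can be realised by adding a constant to $\phi$ on either side of the interface, so that $\av\phi=0$ at both $y=1$ and $y=-1$. All other frequencies of $\phi$ satisfy $k\geq\omega>\rho$. Thus $\Lambda(D)\phi=|D|\phi$ at $y=\pm1$, the harmonic extension of $\phi$ is the minimiser in \eqref{eq:W1} up to an additive constant on each side, and $\tilde W(\eta_\star,\xi)=W(\eta_\star)$.
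\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

For periodic $v\in\B$ with $\|v\|_\infty<K/2$ put $\mathcal K(v)=a^{-4}\J(arv(\omega\,\cdot),\xi)$. Since $F_0$ has Schwartz kernels and $(r,\omega)\to(1,1)$, Lemma \ref{lem:red} gives
\[
\mathcal K(v)=\mathrm{const}+\frac{r^2}{2a^2}\av{v\,\ell(\omega D)v}+F_0(v)+R_1(v),
\]
where $R_1$ has a density of norm $o(1)$. For $|k-1|\le\iota$ we can write
\[
\ell(\omega k)=\ell(\omega)+\ell_1(k^2-1)+\ell_2(k)(k^2-1)^2,
\]
where $\ell_1$ is constant and $\ell_2\geq c$. Proposition \ref{prop:key} and Lemma \ref{lem:pert} now show that
\[
\mathcal K(v)-\mathcal K(p)\geq(c-o(1))X(v)+(ca^{-2}-CK^2)\|Lv\|^2+\beta_0\av{v^2-p^2}+\beta_1\av{vLv}
\]
for some numbers $\beta_0,\beta_1$ which do not depend upon $v$ and are zero in the flat case. Far enough along the sequence the first two coefficients are positive, since $aK\to0$.

In the other two cases apply this inequality to $v=r'p(\omega'\,\cdot)$. It shows that $\mathcal K(v)-\beta_0\av{v^2}-\beta_1\av{vLv}$ has a local minimum at $(r',\omega')=(1,1)$, where $\mathcal K$ is stationary. Differentiating in $r'$ gives $\beta_0=0$, and differentiating in $\omega'$ then gives $\beta_1=0$. In every case, therefore,
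\begin{equation}\label{eq:final}
\mathcal K(v)\geq\mathcal K(p)+cX(v).
\end{equation}

Let $\eta_0$ be any admissible function. Choose a period lattice for $\eta_0$ with no non-zero vector shorter than $10$, choose $Y\geq\max(Y_0,\|\eta_0\|_\infty)$, and let $\eta$ be a corresponding minimiser. By Proposition \ref{prop:small} it lies in the ball used in \eqref{eq:J}. Moreover $u=\Pi(D)\eta$ has the form $arv(\omega\,\cdot)$ with $v\in\B$ and $\|v\|_\infty<K/2$. Using \eqref{eq:lower}, \eqref{eq:J}, \eqref{eq:final} and Lemma \ref{lem:exact}, we conclude that
\[
\E(\eta_0)\geq\E(\eta)\geq\tilde\E(\eta,\xi)\geq\J(u,\xi)\geq\J(u_\star,\xi)+ca^4X(v)=\E(\eta_\star)+ca^4X(v).
\]
Thus $\eta_\star$ is a ground state.

If $\E(\eta_0)=\E(\eta_\star)$, then $\eta_0$ is itself a minimiser and we may take $\eta=\eta_0$. Equality then holds throughout, so that $X(v)=0$ and $v\in\M$. Hence $u$ is obtained from $u_\star$ by a rigid motion. Equality also shows that $\eta_0$ attains the minimum in \eqref{eq:J}. By strict convexity $\eta_0=\eta(u)$, which is obtained from $\eta_\star$ by the same motion. This proves Theorem \ref{thm:1}.

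Finally $\eta_\star$, being a minimiser, is a smooth solution of \eqref{eq:trans}, \eqref{eq:EL} by Proposition \ref{prop:small}. Its symmetries and asymptotic form were established in its construction, and Theorem \ref{thm:2} follows. \qed

\end{document}
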